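\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\DeclareMathOperator*{\slim}{s--lim}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\vF}{\mathcal F}
\newcommand{\vH}{\mathcal H}
\newcommand{\vK}{\mathcal K}
\newcommand{\vO}{\mathcal O}
\newcommand{\vS}{\mathcal S}
\newcommand{\tp}{t_{\mathrm{psym}}}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand\Step[1]{\par\medskip\noindent\textit{#1}.\enspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
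\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[The Stark scattering matrix via the Dyson series]
{The $1$-body Stark scattering matrix via the Dyson series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ito and Skibsted that the
scattering matrix of a one-body Stark Hamiltonian with a short-range
potential is a pseudodifferential operator with an explicit principal
symbol. The symbol is obtained by scattering one fixed wave packet,
translated far out in a direction orthogonal to the field. On such
packets the Dyson series is an asymptotic expansion, and its terms are
estimated in the Schwartz space. The only spectral input is the
limiting absorption principle. The proof covers local singularities of
the potential and is locally uniform in the energy.
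\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

In this paper we give a new proof of the main theorem of Ito and
Skibsted \cite{IS}, which describes the scattering matrix of a
short-range Stark Hamiltonian as a pseudodifferential operator (PsDO).

The time-dependent scattering theory for these Hamiltonians goes back
to \cite{AH,He,Ya}, and a stationary theory is developed in
\cite{AIIS1,AIIS2}. Kvitsinsky and Kostrykin \cite{KK} computed the
diagonal singularities of the scattering amplitude for homogeneous
potentials. The general result of \cite{IS} is proved by adapting the
method that Isozaki and Kitada \cite{IK} devised for operators without
a field, for which see also \cite{Na}. That proof, the only earlier one
known to us, uses radiation condition bounds, Sommerfeld's uniqueness
theorem, microlocal resolvent estimates, a Borel sum of solutions to
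transport equations with phase space cut-offs, and stationary phase
analysis with parameters. None of these is needed below. From spectral
theory we import only the limiting absorption principle, a statement
which requires no smoothness of the potential and is also used in
\cite{IS}.

Let $d\ge2$, write $z=(x,y)\in\R\times\R^{d-1}$ and
$p=(p_x,p_y)=-\i\nabla$, and consider on $\vH=L^2(\R^d)$
\[
 H_0=\tfrac12p^2-x,\qquad H=H_0+q .
\]
Let $\inp{z}=(1+\abs{z}^2)^{1/2}$, and let $S^\mu$ be the class of
smooth functions $a$ on $\R^d$ with
$\abs{\partial^\alpha a}\le C_\alpha\inp{z}^{\mu-\abs{\alpha}}$ for all
$\alpha$. Throughout we work under the hypotheses of \cite{IS}.

\begin{cond}\label{cond}
We have $q=q_1+q_2$ with $q_1,q_2$ real. Here
$q_1\in S^{-1/2-\delta}$ for some $\delta\in(0,1/2]$, while $q_2$ has
compact support and $q_2(1+p^2)^{-1}$ is compact. Moreover unique
continuation holds: if $\lambda\in\R$, a distributional solution
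$\phi\in L^2_{\rm loc}$ of $(H-\lambda)\phi=0$ which vanishes on a
non-empty open set is zero.
\end{cond}

Then $H$ is essentially self-adjoint on $\Cc^\infty(\R^d)$, the wave
operators $W^\pm=\slim_{t\to\pm\infty}\e^{\i tH}\e^{-\i tH_0}$ exist,
and $S=(W^+)^*W^-$ commutes with $H_0$. Put $\Sigma=L^2(\R^{d-1})$. The
Fourier--Airy transformation $\vF_0\colon\vH\to L^2(\R;\Sigma)$,
recalled in \eqref{eq:F0}, diagonalizes $H_0$, and the
\emph{scattering matrix} is defined by
\[
 \vF_0S\vF_0^{-1}=\int_\R^\oplus S(\lambda)\,\d\lambda .
\]
This determines $S(\lambda)$ for almost every $\lambda$. We always mean
the unique weakly continuous version, whose existence is checked in
Lemma~\ref{lem:cont}. This is the matrix of \cite[Section~1]{IS}. It is
identified in \cite[Section~4]{IS} with the one defined in \cite{AIIS2}
by spatial asymptotics, a fact we shall not use.

As in \cite[(1.3)]{IS}, an operator on $\Cc^\infty(\R^{d-1})$ is a
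\emph{PsDO of order $k$} if its kernel can be written
\begin{equation}\label{eq:order}
 (2\pi)^{1-d}\int\e^{\i(\zeta-\zeta')\cdot y}\,b(\zeta,\zeta',y)\,\d y,
 \qquad
 \abs{\partial_{\zeta,\zeta'}^\alpha\partial_y^\beta b}
 \le C_{\alpha\beta}\inp{y}^{k-\abs{\beta}},
\end{equation}
with a smooth amplitude $b$ and constants that are locally uniform in
$(\zeta,\zeta')$. Let $T_{\rm psym}$ be the operator with amplitude
\begin{equation}\label{eq:psym}
 \tp(y)=-2\i\int_0^\infty\frac{q_1(x,-y)}{\sqrt{2x}}\,\d x
 =-\i\int_\R q_1(t^2/2,-y)\,\d t .
\end{equation}
We prove in Theorem~\ref{thm:main} that $S(\lambda)$,
$S(\lambda)-I$ and $S(\lambda)-I-T_{\rm psym}$ are PsDOs of order $0$,
$-\delta$ and $-2\delta$, respectively, locally uniformly in
$\lambda\in\R$. These are Theorems 7.4 and 8.1 of \cite{IS}. The
singular part $q_2$, for which the details are left out there, is
included in our argument. The consequences for the kernel, in
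particular for the Coulomb potential, are drawn in
Corollary~\ref{cor:kernel}.

Let us explain the idea. The symbol of an operator on $\Sigma$ is found
by applying it to $\e^{-\i w\cdot\zeta}\chi(\zeta)$ with a fixed
cut-off $\chi$. Under $\vF_0$ this modulation is the translation of a
fixed wave packet by $w$ in the $y$-variable. The translated packet
follows the parabola $(t^2/2,w)$, at distance of order $t^2+\abs{w}$
from the origin, and it spreads only linearly in $t$. The total
interaction it experiences is therefore $\vO(\inp{w}^{-\delta})$, and
this quantity serves as a small parameter in the Dyson series. The
expansion holds for all times at once, so no incoming and outgoing
regions have to be separated.

The individual devices are classical. Conjugating $S$ by a large phase
space translation and applying Duhamel's formula is the method of Enss
and Weder \cite{EW}, used for Stark Hamiltonians in \cite{We,AM}. In
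those papers the translation is in momentum and the aim is a high
velocity limit. Here it is in position and we expand to all orders at
fixed energy. Lemma~\ref{lem:adm} rests on a simple instance of Kato
smoothness \cite{Ka}. Combining two one-sided bounds to get a smoothing
remainder is also familiar, see for example \cite[Section~4]{Na}.

Inner products are antilinear in the first entry. We write
$\vS=\vS(\R^d)$ for the Schwartz space, with norms
$\norm{\varphi}_k=\sum_{\abs{\alpha}+\abs{\beta}\le k}
\norm{z^\alpha p^\beta\varphi}$. For $w\in\R^{d-1}$ we let
$(\tau_w\varphi)(x,y)=\varphi(x,y-w)$ and
$e_w(\zeta)=\e^{-\i w\cdot\zeta}$, and we abbreviate
$U(t)=\e^{-\i tH_0}$.

\section{Fourier--Airy transformation and free wave packets}
\label{sec:free}

With $\hat\varphi(\eta,\zeta)$ the unitary Fourier transform of
$\varphi\in\vS$, we set
\begin{equation}\label{eq:F0}
 (\vF_0(\lambda)\varphi)(\zeta)=(2\pi)^{-1/2}\int
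 \e^{\i(\eta^3/6+\eta\zeta^2/2-\lambda\eta)}\hat\varphi(\eta,\zeta)\,\d\eta
\end{equation}
and $(\vF_0\varphi)(\lambda)=\vF_0(\lambda)\varphi$. Thus $\vF_0$ is
composed of two Fourier transformations and multiplication by a
polynomial phase factor. It is unitary, it turns $H_0$ into
multiplication by $\lambda$, and it maps $\vS$ isomorphically onto the
Schwartz space in $(\lambda,\zeta)$. In particular the maps
$\vF_0(\lambda)\colon\vS\to\vS(\R^{d-1})$ are continuous, uniformly in
$\lambda$. Clearly
\begin{equation}\label{eq:mod}
 \vF_0(\lambda)\tau_w=e_w\vF_0(\lambda).
\end{equation}

The Avron--Herbst formula \cite{AH} reads
\[
 U(t)=\e^{-\i t^3/6}\e^{\i tx}\e^{-\i t^2p_x/2}\e^{-\i tp^2/2}.
\]
Hence $V=V(t,w):=U(t)\tau_w=\tau_wU(t)$ acts on $\vS$, smoothly in
$(t,w)$, and
\begin{equation}\label{eq:Heis}
 V^*pV=p+(t,0),\quad V^*zV=c+Z;\qquad c=(t^2/2,w),\quad Z=z+tp .
\end{equation}
The components of $Z=\e^{\i tp^2/2}z\e^{-\i tp^2/2}$ commute. For
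$a\in S^\mu$ we put
\[
 a_{t,w}=V^*aV=a(c+Z),
\]
and note that $\partial_w^\beta a_{t,w}=(\partial_y^\beta a)_{t,w}$.
Our large parameter is $m=m(t,w)=\inp{c}^{1/2}$. Since $m^2$ is
comparable to $t^2+\inp{w}$, we have $\inp{t}\le Cm$ and
\begin{equation}\label{eq:int}
 \int_\R m^{-1-2\epsilon}\,\d t\le C_\epsilon\inp{w}^{-\epsilon};
 \qquad\epsilon>0 .
\end{equation}

\begin{lemma}\label{lem:packet}
Let $\mu\in\R$, $a\in S^\mu$ and $k\in\N_0$. There exist $C$ and $l$
such that for all $t$, $w$ and $\varphi\in\vS$
\begin{align}
 \norm{a_{t,w}\varphi}_k&\le Cm^{2\mu}\norm{\varphi}_l,\label{eq:a1}\\
 \norm{(a_{t,w}-a(c))\varphi}_k&\le Cm^{2\mu-1}\norm{\varphi}_l.
 \label{eq:a2}
\end{align}
\end{lemma}

\begin{proof}
Since $\abs{a(c)}\le Cm^{2\mu}$, the bound \eqref{eq:a2} implies
\eqref{eq:a1} with the same $k$. We prove \eqref{eq:a2} for all $\mu$
and $a$ by induction on $k$.

For $u\in\R^d$ the numbers $\inp{c+u}^{1/2}$ and $m$ are at least $1$.
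They differ by at most $\abs{u}/m$, because their squares differ by at
most $\abs{u}$. Their quotient, in either order, is therefore at most
$1+\abs{u}/m$. By the mean value theorem
\begin{align*}
 \abs{a(c+u)-a(c)}&\le C\abs{u}\,m^{2\mu-2}(1+\abs{u}/m)^{2\abs{\mu-1}}\\
 &\le C'm^{2\mu-1}(1+u^2/m^2)^j
\end{align*}
for an integer $j=j(\mu)$. Substitute $u=Z$. As $\inp{t}\le Cm$, we
have $\norm{(1+Z^2/m^2)^j\varphi}\le C\norm{\varphi}_{2j}$, and the
case $k=0$ follows.

To pass from $k$ to $k+1$ we commute one factor $p_i$ or $z_i$ through
$a_{t,w}-a(c)$, using
\[
 [p_i,a_{t,w}]=-\i(\partial_ia)_{t,w},\qquad
 [z_i,a_{t,w}]=\i t(\partial_ia)_{t,w}.
\]
By \eqref{eq:a1} for $\partial_ia\in S^{\mu-1}$, these commutators
contribute at most
$C\inp{t}m^{2\mu-2}\norm{\varphi}_l\le C'm^{2\mu-1}\norm{\varphi}_l$.
\end{proof}

\section{The Dyson terms}\label{sec:Dyson}

Let $Q(t,w)=(q_1)_{t,w}$. We define operators on $\vS$ by $D_0(t,w)=I$
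and
\[
 D_n(t,w)\varphi=-\i\int_{-\infty}^tQ(s,w)D_{n-1}(s,w)\varphi\,\d s;
 \qquad n\ge1,\quad t\le\infty .
\]
By \eqref{eq:a1} and \eqref{eq:int} the integrals converge in $\vS$ and
define continuous operators. Writing $Q(t)=Q(t,0)$, the $n$-th term of
the Dyson series for the potential $q_1$ is
\begin{equation}\label{eq:Dn}
 D_n:=D_n(\infty,0)=(-\i)^n\int_{t_1<\dots<t_n}Q(t_n)\cdots Q(t_1)\,
 \d t_1\cdots\d t_n .
\end{equation}

\begin{lemma}\label{lem:Dyson}
Let $\varphi,\psi\in\vS$. For all $n,k,\beta$, uniformly in
$t\le\infty$ and $w$,
\begin{align}
 \norm{\partial_w^\beta D_n(t,w)\varphi}_k
 &\le C\inp{w}^{-n\delta-\abs{\beta}},\label{eq:D1}\\
 \norm{\partial_w^\beta\bigl(D_1(\infty,w)-\tp(-w)\bigr)\varphi}_k
 &\le C\inp{w}^{-1/2-\delta-\abs{\beta}}.\label{eq:D2}
\end{align}
Moreover, as operators on $\vS$,
\begin{equation}\label{eq:sym}
 D_n\tau_w=\tau_wD_n(\infty,w),\qquad D_nU(t)=U(t)D_n,\qquad
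 \inp{\psi,D_n\varphi}=\inp{\bar\varphi,D_n\bar\psi}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:a1} we have
$\norm{\partial_w^\gamma Q(s,w)\phi}_k\le
Cm(s,w)^{-1-2\delta-2\abs{\gamma}}\norm{\phi}_l$. Hence \eqref{eq:D1}
follows by induction on $n$ from the Leibniz rule and \eqref{eq:int}.
Since $\tp(-w)=-\i\int q_1(c)\,\d t$, we obtain \eqref{eq:D2} by
integrating \eqref{eq:a2} for $a=\partial_y^\beta q_1$.

The first two identities of \eqref{eq:sym} follow from \eqref{eq:Dn}
and the relations $\tau_w^*Q(t)\tau_w=Q(t,w)$ and
$U(s)^*Q(t)U(s)=Q(t+s)$. For the third, note that $Q(t)$ is symmetric
and that $\overline{Q(t)\phi}=Q(-t)\bar\phi$. Thus
\[
 \inp{\psi,Q(t_n)\cdots Q(t_1)\varphi}
 =\inp{\bar\varphi,Q(-t_1)\cdots Q(-t_n)\bar\psi},
\]
and it remains to substitute $t_j\to-t_{n+1-j}$ in \eqref{eq:Dn}.
\end{proof}

The last two identities of \eqref{eq:sym} hold for $S$ as well. Indeed
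$H$ and $H_0$ are real, so that $\overline{W^\pm\phi}=W^\mp\bar\phi$.

\section{Bounds at fixed energy}\label{sec:energy}

\subsection{Spectral densities}

We quote the following result, cf.\ \cite{He,Ya} for earlier versions.

\begin{thm}[Limiting absorption principle, \cite{AIIS1}]\label{thm:LAP}
Under Condition~\ref{cond} and for any $\sigma>1/4$, the operators
$\inp{z}^{-\sigma}(H-\lambda\mp\i\epsilon)^{-1}\inp{z}^{-\sigma}$
converge in norm as $\epsilon\downarrow0$, locally uniformly in
$\lambda\in\R$.
\end{thm}

This is Corollary 2.12 in the arXiv version of \cite{AIIS1}, applied
with the three parts of the potential there equal to $0$, $q_1$ and
$q_2$. The weights there are the powers with exponent $s>1/2$ of a
function bounded by $C\inp{z}^{1/2}$, which gives the form stated.

Fix $\sigma=1/4+\delta/2$, and let $\vK=\inp{z}^{-\sigma}\vH$ with norm
$\norm{\phi}_\vK=\norm{\inp{z}^\sigma\phi}$. By Theorem~\ref{thm:LAP}
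and Stone's formula there is a norm continuous family
$E'(\lambda)\colon\vK\to\vK^*$ such that
\begin{equation}\label{eq:Stone}
 \inp{\phi,g(H)\psi}=\int g(\lambda)\inp{\phi,E'(\lambda)\psi}\,\d\lambda;
 \qquad\phi,\psi\in\vK,\quad g\in\Cc(\R).
\end{equation}

Call a continuous function $h\colon\R\to\vK$ \emph{admissible} if
$\int\norm{h(t)}\,\d t<\infty$ and the limit
\[
 \tilde h(\lambda)=\lim_{T\to\infty}\int_{-T}^T\e^{\i t\lambda}h(t)\,\d t
\]
exists in $\vK$, uniformly in $\lambda\in\R$. We then put
$\Psi_h=\int\e^{\i tH}h(t)\,\d t\in\vH$. For admissible $f$ and $h$
\begin{equation}\label{eq:density}
 \inp{\Psi_f,g(H)\Psi_h}
 =\int g(\lambda)\inp{\tilde f(\lambda),E'(\lambda)\tilde h(\lambda)}\,
 \d\lambda;\qquad g\in\Cc(\R).
\end{equation}
In fact, with all time integrals restricted to $[-T,T]$ this follows
from \eqref{eq:Stone} and Fubini's theorem, and we may let
$T\to\infty$.

\begin{lemma}\label{lem:adm}
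Let $u\colon\R\to\vS$ be continuous and bounded. Then the functions
$h_j(t)=q_jV(t,w)u(t)$, $j=1,2$, are admissible. For any $L>0$ there
exist $C$ and $l$, independent of $u$, $w$ and $\lambda$, such that
\[
 \norm{\tilde h_1(\lambda)}_\vK\le C\sup_t\norm{u(t)}_l,\qquad
 \norm{\tilde h_2(\lambda)}_\vK\le C\inp{w}^{-L}\sup_t\norm{u(t)}_l .
\]
\end{lemma}

\begin{proof}
\Step{I} The norm $\norm{h_1(t)}$ is integrable by \eqref{eq:a1}. Put
$a=\inp{z}^\sigma q_1\in S^{-\sigma}$, so that
$\inp{z}^\sigma h_1(t)=Va_{t,w}u(t)$. For any $\phi\in\vH$ we have by
\eqref{eq:Heis}
\[
 \int\norm{\inp{p_x}^{-1}V(t,w)^*\phi}^2\,\d t
 =\int\norm{\inp{p_x-t}^{-1}\phi}^2\,\d t=\pi\norm{\phi}^2 .
\]
Pairing with $\phi$ and using the Cauchy--Schwarz inequality and
\eqref{eq:a1}, we obtain for every bounded interval $J$
\begin{align*}
 \norm[\Big]{\int_J\e^{\i t\lambda}h_1(t)\,\d t}_\vK^2
 &\le\pi\int_J\norm{\inp{p_x}a_{t,w}u(t)}^2\,\d t\\
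 &\le C\sup_t\norm{u(t)}_l^2\int_Jm^{-1-2\delta}\,\d t .
\end{align*}
In view of \eqref{eq:int} this gives the uniform convergence and the
bound.

\Step{II} Choose $\rho\in\Cc^\infty(\R^d)$ equal to $1$ near
$\supp q_2$. Then $\norm{q_2\phi}_\vK\le C\norm{(1+p^2)\rho\phi}$ for
$\phi\in\vS$. Since $\rho\in S^\mu$ for every $\mu$, it follows from
\eqref{eq:Heis} and \eqref{eq:a1} that
\[
 \norm{h_2(t)}_\vK\le C\inp{t}^2\norm{\rho_{t,w}u(t)}_2
 \le C'm^{-1-2L}\norm{u(t)}_l .
\]
We conclude by \eqref{eq:int}.
\end{proof}

Let $u\in C^1(\R;\vS)$ have limits $u(\pm\infty)$ in $\vS$. Integrating
the derivative of $\e^{\i tH}V(t,w)u(t)$ we get Duhamel's formula
\begin{equation}\label{eq:Duhamel}
 W^+\tau_wu(\infty)-W^-\tau_wu(-\infty)=\Psi_h;\qquad h=Vu'+\i qVu,
\end{equation}
provided $h$ is admissible.

\begin{lemma}\label{lem:cont}
The family $S(\lambda)$ has a unique weakly continuous version.
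\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth, equal to $0$ for $t<0$ and to $1$ for $t>1$.
Taking $w=0$ and $u(t)=\vartheta(\pm t)\varphi$ in \eqref{eq:Duhamel},
we see from Lemma~\ref{lem:adm} that for $\varphi\in\vS$ both vectors
$W^\pm\varphi$ have the form $\Psi_h$ with $h$ admissible. Since
$\inp{\psi,g(H_0)S\varphi}=\inp{W^+\psi,g(H)W^-\varphi}$, it follows
from \eqref{eq:density} that
$\inp{\vF_0(\lambda)\psi,S(\lambda)\vF_0(\lambda)\varphi}$ agrees almost
everywhere with a continuous function, for all $\varphi,\psi\in\vS$.
Choosing $\vF_0\varphi$ and $\vF_0\psi$ as tensor products, we get the
same for $\inp{\xi',S(\lambda)\xi}$ with
$\xi,\xi'\in\Cc^\infty(\R^{d-1})$. These continuous functions are
sesquilinear in $(\xi',\xi)$ and bounded by $\norm{\xi'}\norm{\xi}$, so
they define the required version. Uniqueness is clear.
\end{proof}

\subsection{The remainder of the Dyson series}

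For $N\in\N$ let $R_N=S-\sum_{n=0}^ND_n$, acting on $\vS$. For
$\varphi,\psi\in\vS$ put
\[
 K_\lambda^N(\psi,\varphi)=\inp[\Big]{\vF_0(\lambda)\psi,\
 S(\lambda)\vF_0(\lambda)\varphi-\sum_{n=0}^N\vF_0(\lambda)D_n\varphi}.
\]
This is a continuous form on $\vS\times\vS$. As a function of $\lambda$
it is continuous and integrable, and almost everywhere it equals
$\inp{\vF_0(\lambda)\psi,(\vF_0R_N\varphi)(\lambda)}$.

\begin{proposition}\label{prop:rem}
Let $\varphi,\psi\in\vS$ and $N\in\N$, and let $\Lambda$ be a compact
interval of positive length. Then there exists $C>0$ such that
\[
 \abs{K^N_\lambda(\tau_v\psi,\tau_w\varphi)}
 \le C\bigl(\inp{v}+\inp{w}\bigr)^{-N\delta};
 \qquad v,w\in\R^{d-1},\quad\lambda\in\Lambda.
\]
\end{proposition}

\begin{proof}
\Step{I} We use \eqref{eq:Duhamel} with
$u(t)=\sum_{n=0}^ND_n(t,w)\varphi$. The sum telescopes, leaving
\[
 h(t)=\i q_1V(t,w)D_N(t,w)\varphi+\i q_2V(t,w)u(t).
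\]
By \eqref{eq:D1} and Lemma~\ref{lem:adm} the function $h$ is admissible
and $\norm{\tilde h(\lambda)}_\vK\le C\inp{w}^{-N\delta}$. We have
$u(-\infty)=\varphi$, and
$\tau_wu(\infty)=\sum_{n=0}^ND_n\tau_w\varphi$ by \eqref{eq:sym}.
Applying $(W^+)^*$ to \eqref{eq:Duhamel} thus gives
$R_N\tau_w\varphi=-(W^+)^*\Psi_h$. By the intertwining property and
\eqref{eq:density}, for continuous $g$ supported in $\Lambda$,
\[
 \norm{g(H_0)R_N\tau_w\varphi}^2\le\norm{g(H)\Psi_h}^2
 \le C\inp{w}^{-2N\delta}\int\abs{g(\lambda)}^2\,\d\lambda .
\]
Hence $\norm{(\vF_0R_N\tau_w\varphi)(\lambda)}\le C\inp{w}^{-N\delta}$
for almost every $\lambda\in\Lambda$. By \eqref{eq:mod} the norm of
$\vF_0(\lambda)\tau_v\psi$ is bounded uniformly in $v$ and $\lambda$.
Consequently
\begin{equation}\label{eq:oneside}
 \abs{K^N_\lambda(\tau_v\psi,\tau_w\varphi)}\le C\inp{w}^{-N\delta}
\end{equation}
for almost every $\lambda\in\Lambda$, and by continuity for every
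$\lambda\in\Lambda$.

\Step{II} The last two identities of \eqref{eq:sym} hold for $R_N$.
Together with $\overline{U(t)\varphi}=U(-t)\bar\varphi$ they yield
\[
 \inp{\psi,U(t)R_N\varphi}=\inp{\psi,R_NU(t)\varphi}
 =\inp{\bar\varphi,U(t)R_N\bar\psi}.
\]
The two outer expressions are the Fourier transforms in $\lambda$ of
$K^N_\lambda(\psi,\varphi)$ and $K^N_\lambda(\bar\varphi,\bar\psi)$, so
these functions coincide. In particular
$K^N_\lambda(\tau_v\psi,\tau_w\varphi)
=K^N_\lambda(\tau_w\bar\varphi,\tau_v\bar\psi)$, and by Step I this is
bounded by $C\inp{v}^{-N\delta}$. The smaller of this bound and
\eqref{eq:oneside} gives the assertion.
\end{proof}

\section{The symbol of the scattering matrix}\label{sec:symbol}

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond}. For every $\lambda\in\R$ the scattering
matrix $S(\lambda)$ is a PsDO of order $0$, the operator
$T(\lambda)=S(\lambda)-I$ has order $-\delta$, and
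$T(\lambda)-T_{\rm psym}$ has order $-2\delta$. The constants in
\eqref{eq:order} can be taken locally uniform in $\lambda$.
\end{thm}

\begin{proof}
By \eqref{eq:psym} and \eqref{eq:int} the operator $T_{\rm psym}$ has
order $-\delta$. It therefore suffices to prove the statement on
$T(\lambda)-T_{\rm psym}$, with its uniformity.

\Step{I} Let $\chi\in\Cc^\infty(\R^{d-1})$ be real, and put
\[
 s(\cdot,w)=\chi\,e_{-w}\,S(\lambda)(e_w\chi).
\]
This is a bounded continuous $\Sigma$-valued function of $w$. Writing a
test function as a superposition of the $e_w$ by Fourier inversion, we
see that $\chi S(\lambda)\chi$ has the kernel
\begin{equation}\label{eq:KN}
 (2\pi)^{1-d}\int\e^{\i(\zeta-\zeta')\cdot y}s(\zeta,-y)\,\d y .
\end{equation}
We claim that $s$ is smooth and that, uniformly for $\lambda$ in any
compact interval $\Lambda$,
\begin{equation}\label{eq:claim}
 \abs[\big]{\partial_\zeta^\alpha\partial_w^\beta
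 \bigl(s(\zeta,w)-\chi(\zeta)^2(1+\tp(-w))\bigr)}
 \le C_{\alpha\beta}\inp{w}^{-2\delta-\abs{\beta}}.
\end{equation}

This claim implies the theorem. Indeed, take a locally finite smooth
partition of unity $\{\theta_j(\zeta,\zeta')\}$ with compact supports.
Choose $\chi_j$ with $\chi_j(\zeta)=\chi_j(\zeta')=1$ on
$\supp\theta_j$, and let $s^{(j)}$ be the corresponding function $s$.
By \eqref{eq:KN} the sum
$\sum_j\theta_j(\zeta,\zeta')s^{(j)}(\zeta,-y)$ is an amplitude for
$S(\lambda)$. By \eqref{eq:claim} it differs from $1+\tp(y)$ by an
amplitude of order $-2\delta$.

\Step{II} Choose $\varphi\in\vS$ with $\vF_0(\lambda)\varphi=\chi$ for
all $\lambda\in\Lambda$. Then $e_w\chi=\vF_0(\lambda)\tau_w\varphi$ by
\eqref{eq:mod}. Define
\[
 s_n(\cdot,w)=\chi\,e_{-w}\,\vF_0(\lambda)D_n\tau_w\varphi
 =\chi\,\vF_0(\lambda)D_n(\infty,w)\varphi,
\]
where the second equality is due to \eqref{eq:sym} and \eqref{eq:mod}.
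We have $s_0=\chi^2$. Lemma~\ref{lem:Dyson} and the uniform continuity
of $\vF_0(\lambda)\colon\vS\to\vS(\R^{d-1})$ give
\begin{equation}\label{eq:sn}
 \begin{split}
 \abs{\partial_\zeta^\alpha\partial_w^\beta s_n}
 &\le C\inp{w}^{-n\delta-\abs{\beta}},\\
 \abs{\partial_\zeta^\alpha\partial_w^\beta(s_1-\chi^2\tp(-w))}
 &\le C\inp{w}^{-1/2-\delta-\abs{\beta}}.
 \end{split}
\end{equation}

\Step{III} The remainder $r_N=s-\sum_{n=0}^Ns_n$ vanishes for
$\zeta\notin\supp\chi$. By the definitions
\[
 \int\e^{\i(v-w)\cdot\zeta}r_N(\zeta,w)\,\d\zeta
 =K^N_\lambda(\tau_v\varphi,\tau_w\varphi).
\]
For $N\delta>d-1$, Proposition~\ref{prop:rem} allows us to invert the
Fourier transformation:
\[
 r_N(\zeta,w)=(2\pi)^{1-d}\int\e^{\i(w-v)\cdot\zeta}
 K^N_\lambda(\tau_v\varphi,\tau_w\varphi)\,\d v .
\]
Since $\partial_w^\gamma\tau_w\varphi=\tau_w(-\partial_y)^\gamma\varphi$,
the proposition also bounds all $w$-derivatives of
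$K^N_\lambda(\tau_v\varphi,\tau_w\varphi)$. If
$N\delta>\abs{\alpha}+d-1$ we may thus differentiate under the integral
sign, obtaining
\begin{equation}\label{eq:rN}
 \abs{\partial_\zeta^\alpha\partial_w^\beta r_N}
 \le C\int(\inp{v}+\inp{w})^{\abs{\alpha}-N\delta}\,\d v
 \le C'\inp{w}^{\abs{\alpha}+d-1-N\delta}.
\end{equation}
The function $s$ does not depend on $N$, so it is smooth. Given
$\alpha$ and $\beta$, choose $N$ with
$N\delta\ge\abs{\alpha}+\abs{\beta}+d$. Since $2\delta\le1/2+\delta\le1$,
the bounds \eqref{eq:sn} and \eqref{eq:rN} add up to \eqref{eq:claim}.
\end{proof}

\begin{remark*}
The same two bounds show that $s\sim\sum_ns_n$ is a complete asymptotic
expansion of the symbol, with $s_n$ of order $-n\delta$. Its terms do
not involve $q_2$.
\end{remark*}

\section{The kernel at the diagonal}\label{sec:kernel}

For completeness we deduce Corollaries 7.5 and 8.2 of \cite{IS}. The
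asymptotics for $d=3$ goes back to \cite{KK}.

\begin{corollary}\label{cor:kernel}
Under Condition~\ref{cond} the kernel of $S(\lambda)$ is smooth for
$\zeta\ne\zeta'$. If $d\ge3$ and $q=\kappa/\abs{z}$ with $\kappa\in\R$,
then
\[
 T(\lambda)(\zeta,\zeta')=\kappa C_d\abs{\zeta-\zeta'}^{3/2-d}
 +\vO\bigl(\abs{\zeta-\zeta'}^{2-d}\bigr)
\]
locally uniformly in $\zeta$, $\zeta'$ and $\lambda$, where
\[
 C_d=-\tfrac\i2\pi^{-d/2}\,\Gamma(\tfrac14)\,\Gamma(\tfrac d2-\tfrac34).
\]
In particular $C_3=-\i(2\pi)^{-1/2}$.
\end{corollary}

\begin{proof}
The first statement follows by integrating by parts in $y$ in
\eqref{eq:order}.

The Coulomb potential satisfies Condition~\ref{cond} with $\delta=1/2$
and with $q_1=q$ for $\abs{z}\ge1$. (Unique continuation holds because
$q$ is smooth on the connected set $\R^d\setminus\{0\}$.) For
$\abs{y}\ge1$ a beta integral gives
\[
 \tp(y)=-\i\kappa(2\pi)^{-1/2}\,\Gamma(\tfrac14)^2\,\abs{y}^{-1/2}.
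\]
The difference of the two sides, as a function on $\R^{d-1}$, is
integrable and compactly supported, so it contributes a smooth kernel.
The leading term now comes from the formula
\[
 (2\pi)^{1-d}\int\e^{\i\omega\cdot y}\abs{y}^{-1/2}\,\d y
 =2^{-1/2}\pi^{(1-d)/2}\,
 \frac{\Gamma(\frac d2-\frac34)}{\Gamma(\frac14)}\,\abs{\omega}^{3/2-d}.
\]
By Theorem~\ref{thm:main} the operator $T(\lambda)-T_{\rm psym}$ has an
amplitude of order $-1$. Decompose it smoothly into pieces with
$\inp{y}\sim2^j$, $j\ge0$. By integration by parts the $j$-th piece
contributes $\vO\bigl(2^{j(d-2)}(1+2^j\abs{\zeta-\zeta'})^{-d}\bigr)$
to the kernel. For $d\ge3$ the sum over $j$ is
$\vO(\abs{\zeta-\zeta'}^{2-d})$.
\end{proof}

\end{document}
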